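\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N_n}
\newcommand{\U}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Fluctuations of the particle number in a fixed interval for multi-cut log-gases with short-range forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add to a $\beta$-ensemble a short-range pair interaction which acts on the scale of the particle spacing and need not be small, repulsive or convex. For every $\beta>0$ and every generic polynomial potential, with any number of cuts, the number of particles in a fixed bulk interval is shown to be asymptotically Gaussian with the Dyson--Mehta variance $2(\beta\pi^2)^{-1}\log n$, provided that the equilibrium density at the endpoints avoids a set of Hausdorff dimension zero. This set is empty under a convexity condition, in particular for ordinary $\beta$-ensembles. An optimal local law and the central limit theorem for the logarithm of the characteristic polynomial hold at all bulk points.
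\end{abstract}

\section{Introduction and main results}

Let $\beta>0$, and consider $n$ particles on the real line with joint density proportional to $e^{-H}$, where
\begin{equation}\label{H}
H=\frac{\beta n}2\sum_{i}V(\la_i)-\beta\sum_{i<j}\log|\la_i-\la_j|+\sum_{i<j}W\big(n(\la_i-\la_j)\big).
\end{equation}
For $W=0$ this is the $\beta$-ensemble with potential $V$. The last sum is a short-range force with an energy of order one per particle. It competes with the logarithmic repulsion of neighbours, and the total pair potential $-\beta\log|x|+W(x)$ may have many wells. It does not affect the equilibrium density $\rho$, which together with its support $\sigma$ is determined by
\begin{equation}\label{eq}
\zeta:=V-2\U+v^*\ge0,\qquad \zeta=0\ \text{ on }\sigma,\qquad \U(x):=\int\log|x-u|\rho(u)\,du ,
\end{equation}
for some constant $v^*$ (see \cite{PS}).

We study the number $\N[\Delta]$ of particles in a fixed interval $\Delta$ with endpoints in the interior $\sigma^\circ$ of $\sigma$. For the classical ensembles one has the law of Dyson and Mehta \cite{DM},
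\begin{equation}\label{DM}
\Var\N[\Delta]\sim\frac{2}{\beta\pi^2}\log n .
\end{equation}
Its usual explanation is electrostatic (see \cite[Chapter 14]{Fo}) and involves only the behaviour of the pair potential at large distances. If this explanation is right, then (\ref{DM}) and the central limit theorem (CLT) should hold for any $\beta$, any number of cuts and any $W$.

Much is known for $W=0$. Smooth linear statistics were analysed in \cite{Jo} in the one-cut case and in \cite{S13,BG,BLS} in the multi-cut case. For indicators, the CLT goes back to \cite{CL} for the Gaussian ensembles and to \cite{Ki} for circular and Jacobi $\beta$-ensembles. Shcherbina \cite{S15} proved it for generic multi-cut polynomial potentials and $\beta=1,2,4$. Her proof uses Fredholm determinants, which are not available for other $\beta$. Bourgade, Mody and Pain \cite{BMP} obtained an optimal local law and the CLT for all $\beta>0$ in the one-cut case; this is the result closest to ours. Multi-cut local laws were proved in \cite{Li,Pe}. Very recently Nikeghbali \cite{Ni} showed that in any $\beta$-ensemble with a continuous positive weight the number of points on a half-line is distributed as a sum of independent Bernoulli variables.

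Other interactions have been treated when they are smooth on the \emph{macroscopic} scale \cite{GV,BGK}, so that the system is locally still a $\beta$-ensemble, or when the energy is convex, as for the circular Riesz gas \cite{Bo}. The model (\ref{H}) has neither property. It has no known matrix model, and its loop equations are not closed in terms of the Stieltjes transform.

Our conditions on $V$ are those of \cite{S15}.

\medskip\noindent\textit{C1. $V$ is a polynomial of even degree with positive leading coefficient, and $\sigma$ consists of $q\ge1$ disjoint intervals $\sigma_\alpha=[E_{2\alpha-1},E_{2\alpha}]$.}

\medskip\noindent\textit{C2. $\zeta>0$ outside $\sigma$, and $\rho(x)=(2\pi)^{-1}P(x)\im X^{1/2}(x+i0)$, where $X(z)=\prod_{j=1}^{2q}(z-E_j)$, $X^{1/2}(z)\sim z^q$ at infinity, and the polynomial $P$ has no zeros on $\sigma$.}

\medskip\noindent\textit{C3. $W$ is even and $C^2$ on $(0,\infty)$, and for some $\kappa\in(0,1/2]$}
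\[
|W(x)|+|xW'(x)|+|x^2W''(x)|\le C(1+x)^{-1-2\kappa},\qquad x>0 .
\]
Thus any integrable power decay is allowed, and the sign and size of $W$ are arbitrary.

\begin{theorem}\label{t1}
Let $\beta>0$ and let $W$ satisfy C3. There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension zero, depending only on $\beta$ and $W$, with the following property. If $V$ satisfies C1, C2 and $a<b$ are points of $\sigma^\circ$ with $\rho(a),\rho(b)\notin\mathcal E$, then for $\Delta=[a,b]$ we have $\E\N[\Delta]=n\int_\Delta\rho+O(1)$ and
\[
\Big(\frac{2\log n}{\beta\pi^2}\Big)^{-1/2}\Big(\N[\Delta]-n\int_\Delta\rho\Big)\to N(0,1)
\]
in distribution and with all moments. In particular, (\ref{DM}) holds. The set $\mathcal E$ is empty if
\begin{equation}\label{conv}
\inf_{x>0}x^2W''(x)>-\beta .
\end{equation}
\end{theorem}

\begin{remark}
Since $\rho$ is analytic and non-constant inside each cut, the excluded endpoints also form a set of dimension zero. Condition (\ref{conv}) holds for every convex $W$, and for any given $W$ if $\beta$ is large. The case $W=0$ extends the CLT of \cite{S15} to all $\beta>0$, for every interval. Our method does not decide whether $\mathcal E$ can be taken empty when (\ref{conv}) fails.
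\end{remark}

The CLT is part of a joint limit theorem for the charge and the electric potential. Set
\[
\nu=\sum_j\delta_{\la_j}-n\rho\,dx,\quad h(y)=\nu((-\infty,y]),\quad L(z)=\int\log|z-x|\,d\nu(x),\quad Y(z)=\int\frac{d\nu(x)}{z-x}.
\]

\begin{theorem}\label{t2}
Assume C1--C3. Let $y_1,\dots,y_m$ be distinct points of $\sigma^\circ$, and let $y_1',\dots,y_l'$ be distinct points of $\sigma^\circ$ with $\rho(y_j')\notin\mathcal E$. Then
\[
(\beta/\log n)^{1/2}\big(L(y_1),\dots,L(y_m),\pi h(y_1'),\dots,\pi h(y_l')\big)
\]
converges to a standard Gaussian vector, in distribution and with all moments.
\end{theorem}

Both theorems rest on a local law which has no exceptional points. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\begin{theorem}\label{t3}
Assume C1--C3. Let $J\subset\sigma^\circ$ be compact and $p<\infty$. Then for $y,y'\in J$ and $\eta\ge1/n$
\begin{equation}\label{ll}
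\|Y(y+i\eta)\|_p\le C/\eta,\qquad \|h(y)-h(y')\|_p\le C\log(2+n|y-y'|).
\end{equation}
If $N_\alpha$ is the number of particles in a small fixed neighbourhood of $\sigma_\alpha$, then $\E\exp\{c|N_\alpha-n\int_{\sigma_\alpha}\rho|\}\le C$ for some $c>0$.
\end{theorem}

The interaction does enter at order one, as the following form of Johansson's theorem shows.

\begin{theorem}\label{t4}
Assume C1--C3 with $q=1$. For a real polynomial $f$ put
\[
\psi(x)=\frac2{\pi P(x)}\int_\sigma\frac{f(x)-f(u)}{x-u}\frac{du}{|X(u)|^{1/2}} .
\]
Then $\int f\,d\nu$ converges in distribution to the Gaussian law with variance $\beta^{-1}\int\psi f'\rho$ and mean
\[
\beta^{-1}\int\big(1-\beta/2-\mathsf p(\rho(x))\big)\psi'(x)\rho(x)\,dx .
\]
The function $\mathsf p$ (the virial of $W$ per particle at a given density) depends only on $\beta$ and $W$.
\end{theorem}

The idea is that $W$ enters the loop equation only through the local virials
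\[
\theta_i=\frac12\sum_{j\ne i}\tau\big(n(\la_i-\la_j)\big),\qquad\tau(x)=xW'(x).
\]
On each scale their contribution is a priori as large as the Gaussian one. But the sum over all scales telescopes, see (\ref{dec}). In $L(y)$ it leaves a bounded local term, and in $h(y)$ it leaves the Hilbert transform of the virial. The latter is bounded whenever a one-sided convexity estimate for a local free energy forces the virial to concentrate, which happens for all densities outside $\mathcal E$.

Several tools are adapted from earlier work. The use of high moments of the loop equation follows \cite{BMP}, and the final integration by parts is a form of Stein's method as in \cite{LLW}. Lemma \ref{l2} is a version for the line of Thoma's isotropic averaging \cite{Th}, with harmonic measure in place of spheres. Free energies were used to control the remainder in the loop equation for Coulomb gases in \cite{BBNY,Se}.

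\section{Proofs}

\textit{Notation.} Throughout, $n$ is large and $\nu(f)=\int f\,d\nu$. We enlarge $J$ so that it contains an interval $J_\alpha$ of length $4d_0>0$ in each cut. Put
\[
\psi_z(x)=\frac1{z-x},\quad S(z)=\sum_j\psi_z(\la_j),\quad m(z)=\int\psi_z\rho,\quad r=V'-2m=PX^{1/2}.
\]
Then $Y=S-nm$, and $r(y+i\eta)=2\pi i\rho(y)+O(\eta)$ for $y\in J$. Fix $\eta_0\le 1$ such that
\begin{equation}\label{stab}
\im\big(V'(z)-m(z)\big)\ge c>0,\qquad \re z\in J,\quad 0<\im z\le\eta_0 .
\end{equation}
Fix $\ve\le\eta_0/4$ so small that the complex $5\ve$-neighbourhoods of the cuts are disjoint and contain no zeros of $P$. Let $\Omega$ be the event that $\dist(\la_j,\sigma)<\ve$ for all $j$. Let $\chi_\alpha$ be a smooth cutoff, equal to $1$ within distance $\ve$ of $\sigma_\alpha$ and to $0$ beyond distance $2\ve$. Put $\chi=\sum\chi_\alpha$ and $\bk=(\nu(\chi_\alpha))_{\alpha<q}$.

To estimate $\bk$ we need \emph{tilted measures}, in which $H$ is replaced by $H-\sum_j\varphi(\la_j)$, where
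\begin{equation}\label{tilt}
\varphi(x)=t\log|z_*-x|+\sum_{\alpha<q}s_\alpha\chi_\alpha(x),\qquad z_*=y+i/n,\quad y\in J,\quad 0\le t\le\beta ,
\end{equation}
and $\bs=(s_\alpha)$ ranges over a bounded set. Lemmas \ref{l1}--\ref{l3} hold uniformly for these measures. For a random variable $A$ we write $A=O(b)$ if $\|A\|_p\le C_pb$ \emph{for every} $p<\infty$. Such bounds can be multiplied, summed and integrated.

\medskip
\textit{An averaging kernel.} Put
\[
w(x)=(1+|x|)^{-1-\kappa},\qquad\Gamma(x)=\sum_jw(n(x-\la_j)),\qquad g_\eta(x)=\log|x+i\eta|-\log|x| ,
\]
and let $\mathcal P_\eta$ be the Poisson kernel. For $0<\eta\le d_0$ let
\[
\mu_\eta(du)=\frac{\eta\,(d_0^2+\eta^2)^{1/2}\,du}{\pi(u^2+\eta^2)(d_0^2-u^2)^{1/2}},\qquad|u|<d_0 ,
\]
be the harmonic measure at $i\eta$ of the complement of $[-d_0,d_0]$ in the Riemann sphere. If $G\ge0$ is the Green function of this domain, then for real $x$
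\begin{equation}\label{harm}
\int\log|x-u|\,\mu_\eta(du)=\log|x+i\eta|+G(i\eta,x)-G(i\eta,\infty)\ge\log|x|+g_\eta(x)-\eta/d_0 .
\end{equation}
Given a constant $D\ge1$, let $\varpi$ be the law of $\eta=\min(DA/n,d_0)$, where $\PP(A>u)=u^{-1-\kappa}$ for $u\ge1$. Set $\mu=\int\mu_\eta\,d\varpi$ and $g=\int g_\eta\,d\varpi$. The measure $\mu$ is symmetric, and $\int\eta\,d\varpi$ and $\int u^2d\mu$ are at most $C/n$.

The density of $\mu_\eta$ is at most $C\mathcal P_\eta(u)+C\eta(d_0^2-u^2)^{-1/2}$. Splitting the integral at $|u|=|x|/2$, we get
\[
\int w(n(x-u))\,\mu_\eta(du)\le C\big(n^{-1}\mathcal P_\eta(x)+w(nx)+\eta\big),
\]
with $C$ independent of $D$. Here $n^{-1}\mathcal P_\eta\le g_\eta/D$ for $\eta\ge D/n$. Further, $g\ge g_{D/n}$, and $g(x)\ge c(D/n|x|)^{1+\kappa}$ for $D/n\le|x|\le d_0$. Hence $w(nx)\le\epsilon_Dg(x)+C/n$, where $\epsilon_D\to0$ as $D\to\infty$. We fix $D$ so large that, with $W_n(x)=|W(nx)|$,
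\begin{equation}\label{dom}
W_n+\mu*W_n\le\tfrac\beta2g+C/n,\qquad (\mu*W_n)(x)\le Cw(nx)+C/n .
\end{equation}
Any larger $D$ also works, with other constants. Finally, the energy of one particle at $x$, given the other particles $\la_j$, is
\[
\Phi(x)=\frac{\beta n}2V(x)-\beta\sum_j\log|x-\la_j|+\sum_jW(n(x-\la_j))-\varphi(x).
\]

\begin{lemma}\label{l1}
Consider $N=n$ or $N=n+1$ particles, keeping the parameter $n$ in (\ref{H}), and let $\nu=\sum\delta_{\la_j}-N\rho\,dx$. Then $\sum\la_j^2=O(n)$, and $\nu(f)=O(\sqrt n)$ for smooth compactly supported $f$. If $N=n$, then for any fixed $\ve>0$
\[
\sup_{\im z\ge2D/n}|Y(z)|\im z=O(\sqrt n),\qquad\PP(\Omega^c)\le Ce^{-cn}.
\]
\end{lemma}

\textit{Proof.} Put $I_0=\int\U\rho$, $A_N=\frac\beta2(N^2I_0-nNv^*-N\log n)$ and
\[
[\nu]_\eta^2=-\iint\log|x-u+i\eta|\,d\nu\,d\nu=\int_0^\infty|\hat\nu(\xi)|^2e^{-\eta\xi}\frac{d\xi}\xi .
\]
By (\ref{dom}), the pair potential is at least $-\beta\int\log|x+i\eta|\,d\varpi-C/n$. We add the diagonal terms, expand around $N\rho$, and use $\int g_\eta=\pi\eta$ and $\varpi(\eta\le2D/n)\ge1/2$. Since $\zeta$ grows at least quadratically, this gives
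\[
H-\sum\varphi(\la_j)\ge A_N+\frac\beta4[\nu]^2_{2D/n}+\frac{\beta n}4\sum\zeta(\la_j)-Cn .
\]
To bound the partition function from below, cut $\sigma$ into $N$ consecutive pieces of $\rho$-mass $1/N$. Put one particle in each piece, independently with density $N\rho$, and label the particles at random. This trial law has density at most $C^N$. The diameters of the pieces are at least $c/n$, so the $W$-energy is at most $Cn$. By concavity, the sum of the logarithms of the diameters is at most $N\log(C/N)$. Since $\int V\rho=2I_0-v^*$ and $\int\varphi\rho\ge-C$, the mean energy is at most $A_N+Cn$. By Jensen's inequality the partition function is at least $e^{-A_N-Cn}$. Therefore
\begin{equation}\label{en}
\E\exp\Big\{\frac\beta4[\nu]^2_{2D/n}+\frac{\beta n}8\sum\zeta(\la_j)\Big\}\le e^{Cn}.
\end{equation}
The Schwarz inequality in Fourier variables gives $|\nu(\mathcal P_{D/n}*f)|\le C[\nu]_{2D/n}$, and $|Y(z)|\le[\nu]_{2D/n}/\im z$ for $\im z\ge2D/n$. Also $|\mathcal P_{D/n}*f-f|\le C/n$. This proves all claims but the last.

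Fix a small $\delta>0$. By (\ref{en}), outside an event of probability $Ce^{-cn^2}$ the empirical measure of $\la_2,\dots,\la_n$ has bounded second moment and lies in any prescribed weak neighbourhood of $\rho$. Then
\[
\sum_{j\ge2}\U(\la_j)\ge n(I_0-\delta),\qquad\sum_{j\ge2}\log|x-\la_j+i\delta|\le n(\U(x)+C\delta)\quad\text{for all }x .
\]
The second bound is uniform because the functions $u\mapsto\log(|x-u+i\delta|/(1+|x|))$ are equicontinuous and bounded in modulus by $C_\delta+\log(1+|u|)$. Together with (\ref{dom}) it gives $-\Phi(x)\le\frac{\beta n}2(v^*-\zeta(x))+C\delta n+C\log(2+|x|)$. The first bound and Jensen's inequality with respect to $\rho$ give $\log\int e^{-\Phi}\ge\frac{\beta n}2v^*-C\delta n$. By C2, for small $\delta$ the conditional probability that $\dist(\la_1,\sigma)\ge\ve$ is exponentially small. $\square$

\begin{lemma}\label{l2}
For intervals $I$ of length $1/n$ we have $\N[I]=O(1)$, uniformly in $I$. For $x\in J$ and every $A>0$ we have $\E e^{A\Gamma(x)}\le C_A$. For $x\in J$ and $0<\delta<1$, each of the following events has probability at most $C\delta^c$: there is a particle within $\delta/n$ of $x$; some particle in $[x,x+1/n]$ is within $\delta/n$ of another one.
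\end{lemma}

\textit{Proof.} Convolving (\ref{harm}) with $\mathcal P_{1/n}$ shows that $\mu*\varphi\ge\varphi-C$. On bounded sets $\mu*V\le V+C/n$. So (\ref{harm}) and (\ref{dom}) give $\mu*\Phi(x)\le\Phi(x)-\frac\beta2\sum_jg(x-\la_j)+C$ on bounded sets. By Jensen's inequality,
\[
e^{-\Phi(x)}\exp\Big\{\frac\beta2\sum_jg(x-\la_j)\Big\}\le C(\mu*e^{-\Phi})(x).
\]
The conditional density of one particle is proportional to $e^{-\Phi}$. Hence for any interval $I$ in a fixed bounded set
\begin{equation}\label{one}
\E\sum_{\la_i\in I}\exp\Big\{\frac\beta2\sum_{j\ne i}g(\la_i-\la_j)\Big\}\le C\,\E\sum_i\mu(I-\la_i).
\end{equation}
Let $A_*$ be the supremum of $\E\N[I]$ over the cells $I=[j/n,(j+1)/n)$. For a cell within distance $1$ of $\sigma$, the right side of (\ref{one}) is at most $CA_*$, and the left side is at least $\E\,\N[I]D^{\beta(\N[I]-1)/2}$. For the other cells $\N[I]\le n1_{\Omega^c}$. Jensen's inequality now gives $A_*\le C$.

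Since $D$ may be taken arbitrarily large, the counts in the cells near $\sigma$ have bounded exponential moments of every order. The other cells contribute at most $C$ to $\Gamma(x)$, so the bound for $e^{A\Gamma}$ follows by convexity. The bound for close pairs follows from (\ref{one}) and $g(u)\ge-\log(n|u|)$. Finally, for $I=[x-\delta/n,x+\delta/n]$ the bound on the density of $\mu_\eta$ shows that the right side of (\ref{one}) is at most $C\sqrt\delta$. $\square$

\medskip
Summing over cells, we obtain for $\eta=\im z\ge1/n$
\begin{equation}\label{sum}
\sum_i\Gamma(\la_i)|\psi_z(\la_i)|^j=O(n\eta^{1-j}),\qquad j\ge2 .
\end{equation}
Note that $\Gamma(\la_i)\ge1$ and $|\theta_i|\le C\Gamma(\la_i)$.

\medskip
\textit{Proof of Theorem \ref{t3}.} For a smooth compactly supported $\psi$ put
\[
\partial_\psi=\sum_j\psi(\la_j)\frac\partial{\partial\la_j},\qquad\Xi_\psi=\partial_\psi\Big(H-\sum_j\varphi(\la_j)\Big)-\sum_j\psi'(\la_j).
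\]
The flow of a real $\psi$ preserves the order of the particles. Changing variables along it, we get
\begin{equation}\label{ibp}
\E\{\Xi_\psi G\}=\E\{\partial_\psi G\}
\end{equation}
for bounded $G$ with bounded $\partial_\psi G$. This extends to complex $\psi$ by linearity. In particular $\E\Xi_\psi=0$.

From now on the computations are made on $\Omega$. All variables whose expectations we take, including $\Xi_\psi$ and its derivatives along our vector fields, are $O(n^C)$ by C3 and Lemma \ref{l1}. So the contribution of $\Omega^c$ is negligible.

Write $\Xi_z$ for $\Xi_{\chi\psi_z}$. Since $\psi_z(x)-\psi_z(u)=(x-u)\psi_z(x)\psi_z(u)$, we have
\begin{equation}\label{Xi}
\Xi_z=\frac{\beta n}2\sum_jV'(\la_j)\psi_z(\la_j)-\frac\beta2S^2(z)+T_z-F_z ,
\end{equation}
where
\begin{align*}
T_z&=\Big(\frac\beta2-1\Big)\sum_j\psi_z^2(\la_j)+\sum_{i<j}\tau(n(\la_i-\la_j))\psi_z(\la_i)\psi_z(\la_j),\\
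F_z&=\sum_j\varphi'(\la_j)\psi_z(\la_j)=-t\sum_j\psi_z(\la_j)\re\psi_{z_*}(\la_j).
\end{align*}
By (\ref{eq}), $\int V'\psi_z\rho=m^2(z)$. Thus (\ref{Xi}) becomes
\begin{equation}\label{loop}
Y(nr-Y)=nB+\frac2\beta(\Xi_z-T_z+F_z),\qquad B(z)=\int\frac{V'(z)-V'(x)}{z-x}\,d\nu(x).
\end{equation}
Here $B$ is a polynomial of bounded degree with coefficients $O(\sqrt n)$.

For $\alpha<q$ let $\omega_\alpha=\Pi_\alpha/X^{1/2}$, $\deg\Pi_\alpha\le q-2$, be the usual normalized differentials. That is, $\omega_\alpha$ is the Stieltjes transform of a real signed measure on $\sigma$ with mass $1$ on $\sigma_\alpha$, $-1$ on $\sigma_q$ and $0$ on the other cuts. Let $u_\alpha$ be the integral of $\log|z-\cdot|$ against this measure. Since $\omega_\alpha$ is purely imaginary on $\sigma$, the vector $\bu=(u_\alpha)$ takes a constant value $\bu^{(\alpha)}$ on each cut $\sigma_\alpha$. For $q=1$ all terms containing $\bk$ are absent.

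\begin{lemma}\label{l3}
Let $y$ be as in (\ref{tilt}), $z=y+i\eta$ and $1/n\le\eta\le\eta_0$. Then
\[
\|Y(z)\|_p\le C_p(\eta^{-1}+\|\bk\|_p),\qquad\Xi_z,\,T_z,\,F_z=O(n/\eta),\qquad B(z)=r(z)\,\bk\cdot\bo(z)+O(1).
\]
For $\dist(z,\sigma)\ge4\ve$ we have $Y(z)=\bk\cdot\bo(z)+O((1+|z|)^{-2})$ on $\Omega$.
\end{lemma}

We prove the lemma after the theorem. Since $\bk=O(\sqrt n)$, it gives $Y(z)=O(\eta^{-1}+\sqrt n)$ and $S(z)=O(n)$. We have
\[
|\psi_z(x)-\psi_z(u)|^2\le C(|x-u|/\eta)^\kappa\big(|\psi_z(x)|^2+|\psi_z(u)|^2\big)
\]
and $|x|^\kappa|\tau(x)|\le Cw(x)$. So (\ref{sum}) yields
\begin{equation}\label{T}
T_z=\sum_j(\theta_j+\beta/2-1)\psi_z^2(\la_j)+O\big(n\eta^{-1}(n\eta)^{-\kappa}\big).
\end{equation}
The key point is that $\psi_z^2=i\partial_\eta\psi_z$, so that this sum can be integrated in $\eta$ exactly. Let $1/n\le\eta_1\le\eta_0$ and
\[
f_y=\chi\int_{\eta_1}^{\eta_0}\psi_{y+i\eta}\,d\eta .
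\]
Divide (\ref{loop}) by $nr$ and integrate over $\eta_1\le\eta\le\eta_0$. The term $Y^2/nr$ and the error in (\ref{T}) contribute $O(1)$. So does the replacement of $r$ by $2\pi i\rho(y)$ in front of $\Xi_z,T_z,F_z$. The constant $\beta/2-1$ contributes $O(1)$ because $S=O(n)$. Using the last claim of Lemma \ref{l3} for $\eta\ge\eta_0$, we obtain
\begin{equation}\label{dec}
\int_{\eta_1}^\infty(Y-\bk\cdot\bo)(y+i\eta)\,d\eta=\frac1{\beta\pi\rho(y)}\Big(R(y)-\frac in\Xi_{f_y}-\frac in\int_{\eta_1}^{\eta_0}F_{y+i\eta}\,d\eta\Big)+O(1),
\end{equation}
where
\[
R(y)=\frac1n\sum_j\frac{\theta_j}{y+i\eta_1-\la_j}.
\]
By (\ref{sum}), $\im R(y)=O(1)$.

Next we compute an exponential moment of $L(z_*)$. Take $\eta_1=1/n$. The imaginary part of the left side of (\ref{dec}) is $L(z_*)-\bk\cdot\bu(z_*)$. For $\eta\ge2/n$, partial fractions give
\[
-\re F_{z}=t\,\frac{n^{-1}\im S(z_*)-\eta\im S(z)}{\eta^2-n^{-2}}=\frac{t\pi n\rho(y)}\eta+O\Big(n+\frac1{\eta^2}+\frac{\sqrt n}\eta\Big).
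\]
The range $\eta\le2/n$ contributes $O(n)$ to the integral of $F$. Hence under every tilted measure
\[
\E\{L(z_*)-\bk\cdot\bu(z_*)\}=\frac t\beta\log n+O(1).
\]
From now on $\E$ refers to the original measure, and $\mathsf M(\bs)=\E e^{\bs\cdot\bk}$. The last formula evaluates the $t$-derivative of
\[
\log\E\exp\big\{t(L(z_*)-\bk\cdot\bu(z_*))+(\bs+\beta\bu(z_*))\cdot\bk\big\}.
\]
We integrate it over $0\le t\le\beta$. For $y\in J_\alpha$ we have $|\bu(z_*)-\bu^{(\alpha)}|\le C/n$, and always $|\bk|\le Cn$. Therefore, for bounded $\bs$,
\begin{equation}\label{mom}
\E e^{\beta L(y+i/n)+\bs\cdot\bk}\asymp n^{\beta/2}\,\mathsf M(\bs+\beta\bu^{(\alpha)}),\qquad y\in J_\alpha .
\end{equation}

Now we add an $(n+1)$st particle. Let $\Phi$ be its energy, with $\varphi=0$. By (\ref{eq}), (\ref{harm}) and (\ref{dom}), for $y\in J$
\begin{align*}
-\Phi(y)&\le\beta L(y+i/n)+\beta nv^*/2+C\Gamma(y)+C,\\
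-\mu*\Phi(y)&\ge\beta L(y+i/n)+\beta nv^*/2-C\Gamma(y)-C .
\end{align*}
By Jensen's inequality, $\int_{J_\alpha}e^{-\Phi}$ is at least the integral of $e^{-\mu*\Phi}$ over the middle half of $J_\alpha$. By Lemma \ref{l2} with $t=\beta$, inserting $e^{\pm C\Gamma(y)}$ in (\ref{mom}) changes the left side only by a bounded factor. Thus
\[
\E\Big\{e^{\bs\cdot\bk}\int_{J_\alpha}e^{-\Phi(y)}dy\Big\}\asymp e^{\beta nv^*/2}n^{\beta/2}\,\mathsf M(\bs+\beta\bu^{(\alpha)}).
\]
Up to a bounded factor and a factor independent of $\alpha$, the left side is the probability that $\la_{n+1}\in J_\alpha$ in the system of $n+1$ particles tilted by $\bs$. By Lemma \ref{l1} this probability is bounded below. So the numbers $\mathsf M(\bs+\beta\bu^{(\alpha)})$, $1\le\alpha\le q$, are comparable. Choosing $\bs=-\beta\bu^{(\alpha')}$, we find
\[
\mathsf M\big(\beta(\bu^{(\alpha)}-\bu^{(\alpha')})\big)\le C\qquad\text{for all }\alpha,\alpha'.
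\]
These differences span $\mathbb R^{q-1}$. Indeed, a measure of total mass zero whose potential is constant on $\sigma$ has zero logarithmic energy and therefore vanishes. Hence $\E e^{c|\bk|}\le C$. With Lemmas \ref{l1} and \ref{l3}, this proves the claim on $N_\alpha$ and the first bound in (\ref{ll}).

Finally, the function $\pi(1_{x\le y}-\frac12)-\arctan\frac{y-x}\eta-\eta\re\psi_{y+i\eta}(x)$ is bounded in modulus by $C\eta|\im\psi_{y+i\eta}(x)|$. Integrating it against $\nu$ gives, for all real $y$ and $\eta>0$,
\begin{equation}\label{h}
\Big|\pi h(y)-\re\int_\eta^\infty Y(y+i\eta')\,d\eta'\Big|\le C\eta\big(n+|Y(y+i\eta)|\big).
\end{equation}
Take $\eta=1/n$ and subtract these formulas for $y$ and $y'$. For $\eta'\le|y-y'|+2/n$ use $Y=O(1/\eta')$. For larger $\eta'\le1$, and $y'$ close to $y$, use $Y'=O(\eta'^{-2})$, which follows from Cauchy's formula after enlarging $J$. For $\eta'$ bounded below use $Y=O(\eta'^{-2})$. This gives the second bound in (\ref{ll}). $\square$

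\medskip
We also record a crude bound on the whole line. It follows from (\ref{h}) with $\eta=2D/n$, Lemma \ref{l1}, and the inequality $|Y(z)|\le Cn/(\im z)^2$ on $\Omega$:
\begin{equation}\label{crude}
\sup_y|h(y)|=O(\sqrt n\log n).
\end{equation}

\textit{Proof of Lemma \ref{l3}.} The bound for $T_z$ follows from (\ref{sum}). Let $\tilde\psi$ be $\chi\psi_z$ or its conjugate. Differentiating (\ref{Xi}), we find that $|\partial_{\tilde\psi}\Xi_z|$ is at most
\[
C(n+|S(z)|)\sum_j|\psi_z(\la_j)|^3+C\sum_j\Gamma(\la_j)|\psi_z(\la_j)|^4+C\eta^{-2}\sum_j|\psi_{z_*}(\la_j)|^2 .
\]
For even $p$, apply (\ref{ibp}) to the conjugate of $\chi\psi_z$ and $G=\Xi_z|\Xi_z|^{p-2}$. H\"older's inequality and (\ref{sum}) give
\begin{equation}\label{Xip}
\|\Xi_z\|_p^2\le C_p\max_{\tilde\psi}\|\partial_{\tilde\psi}\Xi_z\|_{p/2}\le C_p\,n\eta^{-2}\big(n+\|Y(z)\|_p\big).
\end{equation}
Since $\im S<0$, (\ref{stab}) shows that $\im(nr-Y)\ge cn$. Hence $|nr-Y|\ge c(n+|Y|)$.

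Suppose first that $\eta\le2/n$. Then $F_z=O(n/\eta)$ by (\ref{sum}), and (\ref{loop}) gives
\begin{equation}\label{Yb}
|Y|\le C|B|+C|\Xi_z|/n+O(1/\eta).
\end{equation}
With (\ref{Xip}) and $n\eta\ge1$ this yields $\|Y\|_p\le C_p(\|B\|_p+\eta^{-1}+(\|Y\|_p/\eta)^{1/2})$. Therefore
\begin{equation}\label{Yc}
\|Y\|_p\le C_p(\|B\|_p+\eta^{-1}),\qquad S(z)=O(n),\qquad\Xi_z=O(n/\eta).
\end{equation}
In particular $S(z_*)=O(n)$. For $\eta\ge2/n$ we use the identity
\begin{equation}\label{pf}
\sum_j\psi_z(\la_j)\psi_{z'}(\la_j)=\frac{S(z)-S(z')}{z'-z}
\end{equation}
with $z'=z_*,\bar z_*$. It gives $|F_z|\le O(n/\eta)+C|Y|/\eta$. The last term is at most $\delta|Y|^2+C_\delta n/\eta$, and for small $\delta$ the term $\delta|Y|^2$ is absorbed in the left side of (\ref{loop}). So (\ref{Yb}) and (\ref{Yc}) hold again, and $F_z=O(n/\eta)$.

Now let $3\ve\le\dist(z,\sigma)\le4\ve$. On $\Omega$ we have $|S(z)|\le Cn$, and $Y(z)=O(\sqrt n)$ by Lemma \ref{l1}. The estimates above, with $\eta$ replaced by $1$, give $\Xi_z,T_z,F_z=O(n)$. Hence (\ref{loop}) implies
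\begin{equation}\label{ann}
X^{1/2}Y=B/P+O(1).
\end{equation}
The function $B/P$ is analytic inside the contour $\dist(z,\sigma)=3\ve$. The function $X^{1/2}Y$ is analytic outside it and grows at most like $z^{q-2}$. By Cauchy's formula, for $\dist(z,\sigma)\ge4\ve$
\[
X^{1/2}Y=\Pi+O((1+|z|)^{-1}),
\]
where $\Pi$ is a random polynomial of degree at most $q-2$. The integral of $Y/2\pi i$ around $\sigma_\alpha$ equals $k_\alpha$. This determines $\Pi$ up to $O(1)$ and proves the last claim. By (\ref{ann}), the polynomial $B-r\,\bk\cdot\bo$ is $O(1)$ on the contour $\dist(z,\sigma)=4\ve$, hence on bounded sets. Inserting this in (\ref{Yc}) completes the proof. $\square$

\medskip
\textit{Proof of Theorems \ref{t1} and \ref{t2}.} Here $\varphi=0$, so $F_z=0$, and we know that $\bk=O(1)$. The remaining term of (\ref{dec}) is $\re R(y)$. For $M=2,4,8,\dots$ put
\[
A_M(y)=M^{-2}\sum_{y\le\la_j<y+M^2/n}\theta_j .
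\]
By Lemma \ref{l2}, $A_M(y)=O(1)$ uniformly in $M$ and $y$.

\begin{lemma}\label{l4}
Let $0<\gamma<\kappa/8$. There are functions $\mathsf p_M$ and a set $\mathcal E_\gamma\subset(0,\infty)$ of Hausdorff dimension at most $4\gamma/\kappa$, depending only on $\beta,W,\gamma$, with the following property. If $y\in\sigma^\circ$ and $\rho(y)\notin\mathcal E_\gamma$, then for some $M_0$
\[
A_M(y')=\rho(y)\,\mathsf p_M(\rho(y))+O(M^{-\gamma})
\]
uniformly in $M_0\le M\le n^{1/8}$ and $|y'-y|\le M^{-2}$. Under (\ref{conv}) the set $\mathcal E_\gamma$ is empty.
\end{lemma}

The lemma is proved below. Put $\mathcal E=\bigcap_\gamma\mathcal E_\gamma$, which has dimension zero. We claim that, uniformly in $\eta_1$,
\begin{equation}\label{R}
\re R(y)=O(1)\qquad\text{if }\rho(y)\notin\mathcal E .
\end{equation}
Choose $\gamma$ with $\rho(y)\notin\mathcal E_\gamma$. The function $\re\psi_{y+i\eta_1}(x)$ is odd about $y$. It is bounded by $\min(n,|x-y|^{-1})$, and its derivative is bounded by $|x-y|^{-2}$. For dyadic $d\in[1,n]$ consider the shell $d\le n|x-y|<2d$, and let $M$ be the largest power of two with $M^4\le\min(d,n/d)$.

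If $M\ge M_0$, split the shell symmetrically into intervals of length $M^2/n$, and replace the function by its values at the midpoints. This changes $\re R$ by $O(M^2/d)=O(M^{-2})$. Lemma \ref{l4} applies to each interval, and its main terms cancel by oddness. So the shell contributes $O(M^{-\gamma})$. Each $M$ occurs for at most eight values of $d$, so these contributions sum to $O(1)$. The remaining regions lie in $|x-y|\le C/n$ or $|x-y|\ge c$, and contribute $O(1)$ by Lemma \ref{l2}. This proves (\ref{R}).

Let $Z(y)=\nu(f_y)$. By (\ref{dec}),
\begin{equation}\label{Z}
\im Z(y)=-\frac{\Xi_{\re f_y}}{\beta\pi\rho(y)n}+O(1),\qquad\re Z(y)=\frac{\Xi_{\im f_y}}{\beta\pi\rho(y)n}+O(1).
\end{equation}
The first relation holds for all $y\in\sigma^\circ$, and the second one if $\rho(y)\notin\mathcal E$. In the latter case, taking $\eta_1=1/n$ and using (\ref{h}), we get $\E h(y)=O(1)$.

Now take $\eta_1=n^{-1}\log n$. By Lemma \ref{l2},
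\[
|L(y)-L(y+i/n)|\le C+C\Gamma(y)\Big(1+\log^+\frac1{n\min_j|y-\la_j|}\Big)=O(1).
\]
Together with (\ref{ll}) and (\ref{h}) this gives
\begin{equation}\label{app}
\pi h(y)+iL(y)=Z(y)+O(\log\log n).
\end{equation}
For fixed $y,y'\in\sigma^\circ$ we claim that
\begin{equation}\label{DZ}
\partial_{f_y}Z(y')=O(n),\qquad\partial_{\bar f_y}Z(y')=-2\pi i\,n\rho(y)\,1_{y=y'}\log(1/\eta_1)+O(n).
\end{equation}
Indeed, near $\sigma$ we have $f_{y'}'=i\psi_{y'+i\eta_0}-i\psi_{y'+i\eta_1}$. The first term contributes $O(n)$, since $\sum_j|f_y(\la_j)|=O(n)$ by Lemma \ref{l2}. For the second term we integrate (\ref{pf}), with $z=y'+i\eta_1$ and $z'=y\pm i\eta$, over $\eta_1\le\eta\le\eta_0$. If $y\ne y'$, the integrand is $O(n)$. If $y=y'$, the range $\eta\le2\eta_1$ contributes $O(n)$ by (\ref{sum}). For $\eta\ge2\eta_1$, by (\ref{ll}), the integrand equals $0$ for the upper sign and $2\pi n\rho(y)/(\eta+\eta_1)$ for the lower sign, up to $O(n+(\eta\eta_1)^{-1})$. By the choice of $\eta_1$ this error integrates to $O(n)$, and (\ref{DZ}) follows.

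Let $A$ be a real linear combination of the $\im Z(y_j)$ and $\re Z(y_j')$ with a unit coefficient vector. By (\ref{Z}) and (\ref{DZ}) there is a real $\psi$ such that
\[
A=\Xi_\psi+O(1),\qquad\partial_\psi A=v_n+O(1),\qquad v_n=\beta^{-1}\log(1/\eta_1).
\]
Formula (\ref{ibp}) with $G=A^j$ gives $\E A=O(1)$ and
\[
|\E A^{j+1}-jv_n\E A^{j-1}|\le C_j(1+\|A\|_{j+1})^j,\qquad j\ge1 .
\]
Odd values of $j$ show that $A=O(v_n^{1/2})$. Then, by induction, the moments of $v_n^{-1/2}A$ converge to those of $N(0,1)$. In view of (\ref{app}) this proves Theorem \ref{t2}. Theorem \ref{t1} follows, since $\N[\Delta]-n\int_\Delta\rho=h(b)-h(a)$ almost surely. $\square$

\medskip
\textit{Proof of Lemma \ref{l4}.} Put $K=M^\gamma$ and $\delta=M^{-\kappa/2}$, so that $\delta K^4\to0$ as $M\to\infty$.

\emph{Step 1: a reference model.} Let $\mathcal G$ be the convex set of all $\xi_1<\dots<\xi_M$ with $|\xi_j-j|\le K$, $\xi_1\ge e^{-K}$ and $\xi_M\le M-e^{-K}$. For real $s$ let $Q_s$ be the probability measure on $\mathcal G$ with density $\mathcal Z(s)^{-1}e^{-H_s}$, where
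\[
H_s=\sum_{j<l}\Big(W\big(e^s(\xi_l-\xi_j)\big)-\beta\log(\xi_l-\xi_j)\Big)+\beta\sum_j\int_0^M\log|\xi_j-u|\,du .
\]
Put
\[
\Theta_s=\partial_sH_s=\sum_{j<l}\tau\big(e^s(\xi_l-\xi_j)\big),\qquad\pi_M(s)=M^{-1}Q_s(\Theta_s),\qquad\mathsf p_M(e^{-s})=\pi_M(s).
\]
Let $s$ range over a bounded interval. On $\mathcal G$ a unit interval contains at most $CK$ points, so $|\Theta_s|+|\partial_s\Theta_s|\le CKM$. Since
\begin{equation}\label{pi}
M\pi_M'(s)=Q_s(\partial_s\Theta_s)-\Var_{Q_s}\Theta_s ,
\end{equation}
we have $|\pi_M|\le CK$ and $\pi_M'\le CK$. So the total variation of $\pi_M$ is at most $CK$.

Call $s$ \emph{$M$-bad} if the oscillation of $\pi_M$ on $[s-2\delta,s+2\delta]$ exceeds $1/K$. At most $CK^2$ such intervals can be disjoint, so the $M$-bad points are covered by $CK^2$ intervals of length $8\delta$. Let $\mathcal E_\gamma$ be the set of $e^{-s}$ such that $s$ is $M$-bad for infinitely many $M$. Since $\sum_MK^2\delta^d<\infty$ for $d>4\gamma/\kappa$, its dimension is at most $4\gamma/\kappa$.

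Under (\ref{conv}), the Hessian of $H_s$ is positive definite, and its quadratic form is at least $c\sum_{j<l}(v_l-v_j)^2/(\xi_l-\xi_j)^2$. The Brascamp--Lieb inequality \cite{BL} states that $\Var\Theta_s\le Q_s\langle\nabla\Theta_s,(\operatorname{Hess}H_s)^{-1}\nabla\Theta_s\rangle$. By the Schwarz inequality the integrand is at most $C\sum_{j<l}(x\tau'(x))^2$, evaluated at $x=e^s(\xi_l-\xi_j)$, and this is at most $CKM$. Then $|\pi_M'|\le CK$ by (\ref{pi}). So for large $M$ the interval contains no $M$-bad points, and $\mathcal E_\gamma$ is empty.

Now let $s_0=-\log\rho(y)$, and let $M$ be so large that $s_0$ is not $M$-bad. For $|s-s_0|\le\delta$, Taylor's formula and $(\log\mathcal Z)'=-M\pi_M$ give
\[
Q_s(e^{\mp\delta\Theta_s})\le e^{C\delta^2KM}\frac{\mathcal Z(s\pm\delta)}{\mathcal Z(s)}\le\exp\{\mp\delta M\pi_M(s_0)+2\delta M/K\}.
\]
Consequently
\begin{equation}\label{conc}
Q_s\big(|M^{-1}\Theta_s-\pi_M(s_0)|>3/K\big)\le2e^{-\delta M/K}.
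\end{equation}

\emph{Step 2: a good event.} Let $I=[y',y'+M^2/n)$. Let $\mathcal A$ be the event that
\begin{equation}\label{good}
|h(u)-h(y')|\le K^{1/2}\big(1+n|u-y'|/M^2\big)^{3/4}\qquad\text{for all real }u ,
\end{equation}
and that each particle within $2M^2/n$ of $y'$ is at distance at least $e^{-K/2}/n$ from all the others. Then $\PP(\mathcal A^c)$ decays faster than any power of $M$. For $u$ in a fixed neighbourhood of $y$, this follows from (\ref{ll}) with large $p$ and a union bound over $u\in y'+n^{-1}\mathbb Z$; intermediate points are covered by the monotonicity of the counting function. For the other $u$ the right side of (\ref{good}) is at least $cn^{9/16}$, and we use (\ref{crude}). The condition on distances is covered by Lemma \ref{l2}.

Order the particles. For $\la_i\in I$ define the \emph{block} following $\la_i$ by
\[
\ell=(\la_{i+M+1}-\la_i)/M,\qquad\xi_j=(\la_{i+j}-\la_i)/\ell\quad(1\le j\le M),\qquad s=\log(n\ell).
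\]
On $\mathcal A$ these particles exist, and $|n\rho(y)(\la_{i+j}-\la_i)-j|\le CK^{1/2}$ for $j\le M+1$. Hence for large $M$
\[
\xi\in\mathcal G,\qquad|n\ell\rho(y)-1|\le K/M,\qquad|s-s_0|\le\delta .
\]

\emph{Step 3: comparison.} Condition on all particles outside the block, in positions compatible with $\mathcal A$ and $\la_i\in I$. This fixes $\ell$ and $s$. By (\ref{eq}), the conditional density of $\xi$ is proportional to
\[
\exp\Big\{-H_s(\xi)-U(\xi)-\sum_je(\xi_j)\Big\},\qquad e(x)=-\beta\int\log|\la_i+\ell x-u|\,d\tilde\nu(u).
\]
Here $U$ is the $W$-interaction of the block with the other particles. The measure $\tilde\nu$ equals $\nu$ outside $(\la_i,\la_{i+M+1})$ and $(\ell^{-1}-n\rho(u))du$ inside. With $d(x)=\min(x,M-x)$ we have
\[
|e'(x)|\le CK/d(x),\qquad0<x<M .
\]
For the outer part of $\tilde\nu$ this follows from (\ref{good}) by integration by parts. The inner part has, in the variable $x$, a density bounded by $CK/M$ with derivative bounded by $C/n$. It contributes at most $C(K/M)\log(M/d(x))+CM/n$.

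On $\mathcal G$ each $\xi_j$ stays in an interval of length at most $2K$ inside $[e^{-K},M-e^{-K}]$, and each point belongs to at most $CK$ of these intervals. So the oscillation of $\sum e(\xi_j)$ on $\mathcal G$ is at most $CK^2(K+\log M)$.

By (\ref{good}), at most $CK(1+x)$ outer particles lie within distance $x/n$ of any point of the block. So the interaction of $\xi_j$ with them is at most $CK(1+d(\xi_j))^{-\kappa}$, and
\begin{equation}\label{cross}
|U|\le CK^2M^{1-\kappa}\qquad\text{on }\mathcal G .
\end{equation}
The same bound holds with $\tau$ in place of $W$.

It follows that the conditional probability of any subset of $\mathcal G$ is at most $\exp\{CK^3M^{1-\kappa}\}$ times its $Q_s$-measure. Since $K^3M^{1-\kappa}=\delta K^4\cdot\delta M/K$, this factor is negligible in (\ref{conc}). We sum over $i$, using $\E\N[I]\le CM^2$. We conclude that, outside an event whose probability decays faster than any power of $M$, the event $\mathcal A$ holds and every block following a particle of $I$ satisfies
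\[
|M^{-1}\Theta_s(\xi)-\pi_M(s_0)|\le3/K .
\]

\emph{Step 4: summation.} In this situation $|\N[I]-\rho(y)M^2|\le CK$. Split the particles of $I$ into consecutive blocks, leaving out the first particle and fewer than $M$ last ones. Each omitted particle has $|\theta_j|\le CK$. By (\ref{cross}), the sum of the $\theta_j$ over a block differs from $\Theta_s(\xi)$ by at most $CK^2M^{1-\kappa}$. Hence $|A_M(y')-\rho(y)\pi_M(s_0)|\le C/K$. The exceptional event is negligible in every $L^p$, because $A_M(y')=O(1)$ and $|\pi_M|\le CK$. $\square$

\medskip
\textit{Proof of Theorem \ref{t4}.} Fix $\gamma$ in Lemma \ref{l4}. Then $\rho(y)\notin\mathcal E_\gamma$ for almost every $y\in\sigma$. Since $A_{2M}$ is an average of four variables $A_M$, the lemma gives $|\mathsf p_{2M}(\rho(y))-\mathsf p_M(\rho(y))|\le C_yM^{-\gamma}$ for these $y$. So $\mathsf p=\lim\mathsf p_M$ exists at $\rho(y)$, and $\rho\,\mathsf p(\rho)$ is bounded because $A_M=O(1)$.

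For $y\notin\sigma$ we have $\|A_M(y)\|_p\to0$ as $n\to\infty$, by Lemma \ref{l1}. For a smooth compactly supported $G$,
\[
n^{-1}\sum_j\theta_jG(\la_j)=\int G(y)A_M(y)\,dy+O(M^2/n).
\]
Let first $n\to\infty$ and then $M\to\infty$. By dominated convergence,
\begin{equation}\label{lln}
n^{-1}\sum_j\theta_jG(\la_j)\to\int G\,\mathsf p(\rho)\rho\qquad\text{in every }L^p .
\end{equation}

The function $\psi$ is analytic in the $5\ve$-neighbourhood of $\sigma$. By the inversion formula for the finite Hilbert transform it solves there
\[
\frac12V'(x)\psi(x)-\int\frac{\psi(x)-\psi(u)}{x-u}\rho(u)\,du=f(x)+\mathrm{const}.
\]
Multiply (\ref{loop}) by $\psi(z)/2\pi i$ and integrate over the contour $\dist(z,\sigma)=4\ve$. By the last equation, $rY-B$ gives $2\nu(f)$. On this contour $Y=O(1)$, and (\ref{T}) holds with $\eta$ replaced by $1$. Hence
\[
\nu(f)=\frac{\Xi_{\chi\psi}}{\beta n}+\frac1{\beta n}\sum_j(1-\beta/2-\theta_j)\psi'(\la_j)+O(n^{-\kappa}).
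\]
By (\ref{lln}) and Lemma \ref{l1}, the second term converges in every $L^p$ to the stated mean, and $(\beta n)^{-1}\partial_{\chi\psi}\nu(\chi f)$ converges to the stated variance. Apply (\ref{ibp}) to the powers of $\nu(\chi f)$ minus this mean, as in the proof of Theorem \ref{t2}. This gives the Gaussian recursion for the limiting moments. $\square$

\begin{thebibliography}{99}
\small

\bibitem{BBNY} Bauerschmidt, R., Bourgade, P., Nikula, M., Yau, H.-T.: The two-dimensional Coulomb plasma: quasi-free approximation and central limit theorem. arXiv:1609.08582

\bibitem{BLS} Bekerman, F., Lebl\'e, T., Serfaty, S.: CLT for fluctuations of $\beta$-ensembles with general potential. Electron. J. Probab. \textbf{23} (2018)

\bibitem{BG} Borot, G., Guionnet, A.: Asymptotic expansion of matrix models in the multi-cut regime. Forum Math. Sigma \textbf{12} (2024)

\bibitem{BGK} Borot, G., Guionnet, A., Kozlowski, K.K.: Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction. arXiv:1312.6664

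\bibitem{BMP} Bourgade, P., Mody, K., Pain, M.: Optimal local law and central limit theorem for $\beta$-ensembles. Commun. Math. Phys. \textbf{390} (2022)

\bibitem{Bo} Boursier, J.: Optimal local laws and CLT for the circular Riesz gas. arXiv:2112.05881

\bibitem{BL} Brascamp, H.J., Lieb, E.H.: On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. J. Funct. Anal. \textbf{22}, 366--389 (1976)

\bibitem{CL} Costin, O., Lebowitz, J.L.: Gaussian fluctuation in random matrices. Phys. Rev. Lett. \textbf{75}, 69--72 (1995)

\bibitem{DM} Dyson, F.J., Mehta, M.L.: Statistical theory of the energy levels of complex systems IV. J. Math. Phys. \textbf{4}, 701--712 (1963)

\bibitem{Fo} Forrester, P.J.: Log-Gases and Random Matrices. Princeton University Press (2010)

\bibitem{GV} G\"otze, F., Venker, M.: Local universality of repulsive particle systems and random matrices. Ann. Probab. \textbf{42} (2014)

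\bibitem{Jo} Johansson, K.: On fluctuations of eigenvalues of random Hermitian matrices. Duke Math. J. \textbf{91}, 151--204 (1998)

\bibitem{Ki} Killip, R.: Gaussian fluctuations for $\beta$ ensembles. Int. Math. Res. Not. (2008)

\bibitem{LLW} Lambert, G., Ledoux, M., Webb, C.: Quantitative normal approximation of linear statistics of $\beta$-ensembles. Ann. Probab. \textbf{47} (2019)

\bibitem{Li} Li, Y.: Rigidity of eigenvalues for $\beta$ ensemble in multi-cut regime. arXiv:1611.06603

\bibitem{Ni} Nikeghbali, A.: Independent random variables, individual eigenvalues and spacings in beta ensembles. arXiv:2612.45702

\bibitem{PS} Pastur, L., Shcherbina, M.: Eigenvalue Distribution of Large Random Matrices. AMS (2011)

\bibitem{Pe} Peilen, L.: Local laws and a mesoscopic CLT for $\beta$-ensembles. arXiv:2208.14940

\bibitem{Se} Serfaty, S.: Gaussian fluctuations and free energy expansion for Coulomb gases at any temperature. Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{59} (2023)

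\bibitem{S13} Shcherbina, M.: Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime. J. Stat. Phys. \textbf{151}, 1004--1034 (2013)

\bibitem{S15} Shcherbina, M.: Fluctuations of the eigenvalue number in the fixed interval for $\beta$-models with $\beta=1,2,4$. arXiv preprint (2015)

\bibitem{Th} Thoma, E.: Overcrowding and separation estimates for the Coulomb gas. arXiv:2210.05902

\end{thebibliography}
\end{document}
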